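\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
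\newcommand{\nablaH}{\nabla_{\mathrm{H}}}
\newcommand{\DeltaH}{\Delta_{\mathrm{H}}}
\newcommand{\divH}{\operatorname{div}_{\mathrm{H}}}
\newcommand{\vbar}{\overline{v}}
\newcommand{\heat}{\mathrm{e}^{t\Delta}}

\title[A short proof for an EBM coupled to the primitive equations]{A short proof of global well-posedness for an energy balance model coupled to the primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of the theorem of Del Sarto, Hieber and Z\"ochling on the global strong well-posedness of the primitive equations with a Sellers-type dynamic boundary condition. It covers all data in $\rW^{2-2/p,p}$, $p\in[2,\infty)\setminus\{3\}$, and does not require the initial temperature to be bounded. No result on the primitive equations or on dynamic boundary conditions is assumed. The argument also applies to the pathwise system associated with boundary noise.
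\end{abstract}

\maketitle

\section{Introduction}

Consider an ocean filling the layer $\cO=G\times(0,1)$ over the torus $G=\R^2/\mathbb{Z}^2$, with surface $\Gamma_u=G\times\{1\}$ and bottom $\Gamma_b=G\times\{0\}$. Its motion obeys the primitive equations, and its surface temperature obeys an energy balance law. Writing $\gamma$ for the trace on $\Gamma_u$, the velocity $u=(v,w)$, the pressure $\pi$, the temperature $T$ and the surface temperature $\rho$ satisfy
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
\dt v+u\cdot\nabla v-\Delta v+\nablaH\pi&=0 &&\text{in }\cO\times(0,\tau),\\
\dz\pi=-T,\qquad \operatorname{div}u&=0 &&\text{in }\cO\times(0,\tau),\\
\dt T+u\cdot\nabla T-\Delta T&=0 &&\text{in }\cO\times(0,\tau),\\
\gamma T&=\rho &&\text{in }G\times(0,\tau),\\
\dt\rho+\gamma v\cdot\nablaH\rho-\DeltaH\rho+\gamma\dz T&=R(x,\rho) &&\text{in }G\times(0,\tau),
\end{aligned}
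\right.
\end{equation}
together with
\begin{equation}\label{eq:bc}
(\dz v)|_{\Gamma_u\cup\Gamma_b}=0,\qquad w|_{\Gamma_u\cup\Gamma_b}=0,\qquad (\dz T)|_{\Gamma_b}=0.
\end{equation}
The subscript $\mathrm{H}$ refers to the horizontal variable $x\in G$. The radiation term is
\[
R(x,\rho)=Q(x)\beta(\rho)-|\rho|^3\rho .
\]
We assume only that $Q\in\rL^\infty(G)$ and that $\beta\colon\R\to\R$ is bounded and Lipschitz continuous. This includes the insolation and the co-albedo used in \cite{DHZ}.

Energy balance models of this type go back to Sellers \cite{Sellers}. D\'iaz and Tello \cite{DT} coupled one to an ocean with prescribed velocity. For the primitive equations with classical boundary conditions, large $\rH^1$-data give global strong solutions by the theorem of Cao and Titi \cite{CT}; for the $\rL^p$-theory see \cite{HHK,GGHHK}. Linear problems with dynamic boundary conditions and surface diffusion are treated in \cite{DPZ,GGGR}.

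System \eqref{eq:model} was introduced by Del Sarto, Hieber and Z\"ochling \cite{DHZ}. Their main theorem \cite[Theorem 4.1]{DHZ} asserts local strong well-posedness in $\rW^{2-2/p,p}$ for $p\in[2,\infty)\setminus\{3\}$, and global well-posedness if the initial temperature is also bounded. The proof constructs a bounded $\mathcal H^\infty$-calculus for the temperature operator by means of the Dirichlet map and the Dirichlet-to-Neumann operator. It then develops a local theory for each $p$ and derives second-order energy estimates for $(T,\rho)$. The hydrostatic Stokes theory and the bounds for $v$ are taken from \cite{GGHHK}, and the passage from $p=2$ to $p>2$ from \cite{HHK}. The only other treatment we know, that of a forced variant in \cite{DHPZ}, follows the same route.

The aim of this article is a simpler proof, which rests on two observations.

Firstly, regard $\rho$ as a function on $\cO$ that does not depend on $z$, and use $S=T-\rho$ as an unknown. The term $(\dt-\DeltaH)\rho$ which this substitution creates is given by the surface equation. The principal part of the system therefore consists of \emph{uncoupled heat equations} with homogeneous Dirichlet or Neumann conditions. No functional calculus, Dirichlet map or Stokes operator is needed.

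Secondly, all transport terms, in the interior and on the surface, are controlled by the norm of $u$ in $\rL^r_t\rL^\infty_z\rL^r_x$. If this norm is finite for some $r\ge4$, the system with frozen drift has maximal $\rL^p$-regularity for $p<r$ (Proposition \ref{prop:linear}). Solutions with $\rH^1$-data have $r=4$. One application of this linear result replaces the second-order energy estimates for the temperature. Two more replace both the local $\rL^p$-theory and the bootstrap of \cite{HHK}. The nonlinear problem thus has to be solved for $p=2$ only.

The remaining ingredients are known. The use of a maximum principle to control the surface transport, and the order of the a priori bounds, come from \cite{DHZ}, which builds on \cite{ET}; we prove the maximum principle by Stampacchia's truncation. Subtracting an extension of the boundary value is a classical device, used in \cite{DHZ} with the harmonic extension. Anisotropic norms for the primitive equations go back to \cite{GMR}, and anisotropic heat kernel bounds are used in \cite{GGHHK2}. The velocity estimate is that of Cao and Titi, in the short form found in \cite[Section 3]{LT}; see also \cite{CLT} and \cite[Section 2]{Kash}. We prove it in full. For \eqref{eq:model} we quote only maximal regularity for the heat equation, the $\rL^p$-boundedness of the Riesz transforms, and the classical Sobolev, Gagliardo--Nirenberg and Hardy--Littlewood--Sobolev inequalities.

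Section \ref{sec:prelim} fixes the setting and states the results. Section \ref{sec:linear} contains the linear theory and local existence. The main theorem is proved in Section \ref{sec:global}, and its pathwise counterpart in Section \ref{sec:stoch}.

\section{Preliminaries and Main Results}\label{sec:prelim}

Throughout, $0<\tau<\infty$ is fixed and $\overline f=\int_0^1f(\cdot,z)\dd z$.

\subsection{The deterministic model}
Integration in $z$ gives $w=-\int_0^z\divH v$ and $\pi=\pi_s-\int_0^zT$, where $\pi_s$ does not depend on $z$. From now on $u=(v,w)$ always denotes the field obtained from $v$ in this way. Then \eqref{eq:model} becomes
\begin{equation}\label{eq:det}
\left\{
\begin{aligned}
\dt v+u\cdot\nabla v-\Delta v+\nablaH\pi_s&=\nablaH\textstyle\int_0^zT, &\divH\vbar&=0,\\
\dt T+u\cdot\nabla T-\Delta T&=0, &\gamma T&=\rho,\\
\dt\rho+\gamma v\cdot\nablaH\rho-\DeltaH\rho+\gamma\dz T&=R(x,\rho),
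\end{aligned}
\right.
\end{equation}
subject to \eqref{eq:bc} and to $v(0)=v_0$, $T(0)=T_0$, $\rho(0)=\gamma T_0$.

\subsection{The stochastic model}
In the presence of boundary noise, \cite{DHZ} studies the pathwise system in which the last equation of \eqref{eq:det} is replaced by
\begin{equation}\label{eq:stoch}
\dt\rho+\vbar\cdot\nablaH(\rho+Z)-\DeltaH\rho+\gamma\dz T=R(x,\rho+Z).
\end{equation}
Here $Z$ is the surface component of a stochastic convolution. We need only that
\begin{equation}\label{eq:Z}
Z\in\rL^\infty(0,\tau;\rH^1(G))\cap\rL^2(0,\tau;\rH^2(G)),
\end{equation}
which holds almost surely, see Section \ref{sec:stoch}.

\subsection{Functional setting}
Periodicity is built into $G$. We put $\rL^p_{\overline\sigma}(\cO)=\{v\in\rL^p(\cO;\R^2):\divH\vbar=0\}$. Functions on $G$ are identified with functions on $\cO$ that do not depend on $z$. This preserves the $\rL^p$-norm $\|\cdot\|_p$. For a time interval $J$ let
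\[
\|f\|_{p,q}=\|f\|_{\rL^p(0,1;\rL^q(G))},\qquad \rY^{p,q}(J)=\rL^q\bigl(J;\rL^p(0,1;\rL^q(G))\bigr).
\]
Thus $p$ is the vertical exponent, and $q$ is the exponent in $x$ and in $t$. From $|u|\le C\int_0^1(|v|+|\nabla v|)\dd z$ and Minkowski's inequality we get
\begin{equation}\label{eq:drift}
\max\{\|\gamma v\|_r,\|\vbar\|_r\}\le\|u\|_{\infty,r}\le C\|(v,\nabla v)\|_{1,r}.
\end{equation}
On $G$ one has $\|\phi\|_4^2\le C\|\phi\|_2\|\phi\|_{\rH^1}$ and $\|\phi\|_6^3\le C\|\phi\|_4^2\|\phi\|_{\rH^1}$. Integrating in $z$ and using the Cauchy--Schwarz inequality, we obtain for $\phi\in\rH^1(\cO)$
\begin{equation}\label{eq:GN}
\|\phi\|_{2,4}^2\le C\|\phi\|_2\|\phi\|_{\rH^1},\qquad \bigl\||\phi|^3\bigr\|_{1,2}\le C\|\phi\|_4^2\|\phi\|_{\rH^1}.
\end{equation}

\subsection{Main results}
The initial data are those of \cite{DHZ}.

\medskip
\noindent\textbf{Assumption (A).} Let $p\in[2,\infty)\setminus\{3\}$, and suppose that
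\begin{enumerate}
\item[(i)] $v_0\in\rW^{2-2/p,p}(\cO;\R^2)\cap\rL^p_{\overline\sigma}(\cO)$, with $(\dz v_0)|_{\Gamma_u\cup\Gamma_b}=0$ if $p>3$;
\item[(ii)] $T_0\in\rW^{2-2/p,p}(\cO)$ and $\gamma T_0\in\rW^{2-2/p,p}(G)$, with $(\dz T_0)|_{\Gamma_b}=0$ if $p>3$.
\end{enumerate}

\begin{thm}[Global well-posedness of the deterministic model]\label{thm:main}
Under Assumption \textup{(A)}, system \eqref{eq:det} with the boundary conditions \eqref{eq:bc} has exactly one solution in the class
\begin{align*}
v&\in\rH^{1,p}(0,\tau;\rL^p_{\overline\sigma}(\cO))\cap\rL^p(0,\tau;\rH^{2,p}(\cO;\R^2)),\\
T&\in\rH^{1,p}(0,\tau;\rL^p(\cO))\cap\rL^p(0,\tau;\rH^{2,p}(\cO)),\\
\rho=\gamma T&\in\rH^{1,p}(0,\tau;\rL^p(G))\cap\rL^p(0,\tau;\rH^{2,p}(G)).
\end{align*}
\end{thm}

Since $\tau$ is arbitrary, this contains both parts of \cite[Theorem 4.1]{DHZ}. The boundedness of $T_0$ and $\gamma T_0$, required there for global existence, is not needed.

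\begin{thm}[Global well-posedness of the pathwise model]\label{thm:stoch}
Let Assumption \textup{(A)} hold with $p=2$, and let $Z$ satisfy \eqref{eq:Z}. Then the conclusion of Theorem \ref{thm:main} holds with \eqref{eq:stoch} in place of the last equation of \eqref{eq:det}.
\end{thm}

\begin{rem}
Theorem \ref{thm:stoch} is the well-posedness assertion of \cite[Theorem 4.3]{DHZ}. That theorem adds that $(v,T,\rho+Z)$ solves the original stochastic system. We do not claim this: for that triple the surface temperature differs from $\gamma T$ by $Z$, so the coupling condition fails unless $Z=0$. The higher regularity statement \cite[Corollary 4.2]{DHZ} is not discussed here.
\end{rem}

\section{Linear theory and local well-posedness}\label{sec:linear}

In this section both models are treated together. We put $b=\gamma v$ and $Z=0$ in the deterministic case, and $b=\vbar$ in the pathwise case. For a second velocity $v'$, the fields $u'$ and $b'$ are defined accordingly.

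Let $\bP f=f-\nablaH\DeltaH^{-1}\divH\overline f$. This projection is orthogonal in $\rL^2$, and it is bounded in $\rL^p$ because the Riesz transforms on $G$ are. As unknown we take
\[
U=(v,S,\rho),\qquad S=T-\rho .
\]
Since $\dz S=\dz T$, the boundary conditions become
\begin{equation}\label{eq:hbc}
(\dz v)|_{\Gamma_u\cup\Gamma_b}=0,\qquad(\dz S)|_{\Gamma_b}=0,\qquad\gamma S=0.
\end{equation}
Apply $\bP$ to the momentum equation, and subtract the surface equation from the equation for $T$. The result is
\begin{equation}\label{eq:U}
\dt U-\Delta U=N(U):=\Lambda U-B(v,U)+\cR(U),\qquad U(0)=U_0,
\end{equation}
where $U_0=(v_0,T_0-\gamma T_0,\gamma T_0)$ and, with $T=S+\rho$,
\begin{align*}
\Lambda U&=\bigl(\bP\nablaH\textstyle\int_0^zT,\ \gamma\dz S,\ -\gamma\dz S\bigr),\\
B(v',U)&=\bigl(\bP(u'\cdot\nabla v),\ u'\cdot\nabla T-b'\cdot\nablaH\rho,\ b'\cdot\nablaH\rho\bigr),\\
\cR(U)&=(0,-g,g),\qquad g=R(\cdot,\rho+Z)-b\cdot\nablaH Z .
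\end{align*}
Conversely, let $U$ solve \eqref{eq:hbc} and \eqref{eq:U}. Averaging the first component in $z$ shows that $\divH\vbar$ solves the homogeneous heat equation on $G$, so it remains zero. We recover the original system by setting
\begin{equation}\label{eq:pressure}
\nablaH\pi_s=(I-\bP)\bigl(\nablaH\textstyle\int_0^zT-u\cdot\nabla v\bigr).
\end{equation}

For $a>0$ define
\[
\F_p(a)=\rL^p\bigl(0,a;\rL^p(\cO;\R^2)\times\rL^p(\cO)\times\rL^p(G)\bigr).
\]
Let $\E_p(a)$ consist of those $U\in\F_p(a)$ for which $\dt U$, $\nabla U$, $\nabla^2U$ are $p$-integrable and \eqref{eq:hbc} holds. Let $\rX_p$ consist of the triples of class $\rW^{2-2/p,p}$ that satisfy $\gamma S=0$ and, if $p>3$, all of \eqref{eq:hbc}. Assumption (A) implies $U_0\in\rX_p$, and the regularity claimed in Theorem \ref{thm:main} amounts to $U\in\E_p(\tau)$.

We recall the classical $\rL^p$-theory of the scalar heat equation with homogeneous Dirichlet or Neumann conditions, see \cite[Chapter IV, \S 9]{LSU} or \cite{DHP}. Applied to each component separately, it reads as follows.

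\begin{lem}\label{lem:MR}
For $p\in[2,\infty)\setminus\{3\}$, the map $U\mapsto(U(0),\dt U-\Delta U)$ is an isomorphism from $\E_p(a)$ onto $\rX_p\times\F_p(a)$. Its inverse is
\[
(U_0,F)\mapsto\heat U_0+\cK F,\qquad \cK F(t)=\int_0^t\mathrm{e}^{(t-t')\Delta}F(t')\dd t'.
\]
Moreover, $\E_2(a)\hookrightarrow\rC([0,a];\rX_2)$.
\end{lem}

We use the norm $\|U\|_{\E_p(a)}=\|U(0)\|_{\rX_p}+\|\dt U-\Delta U\|_{\F_p(a)}$. Extending $F$ by zero then extends $U$ isometrically from $(0,a)$ to $(0,\tau)$. Hence embedding constants do not depend on $a\le\tau$.

\begin{lem}\label{lem:heat}
Let $p\in[2,\infty)\setminus\{3\}$ and $p\le q<\infty$ with $\frac1p-\frac1q\le\frac14$. There is $C=C(p,q,\tau)$ such that, for all $a\le\tau$:
\begin{enumerate}
\item[(a)] $\|(U,\nabla U)\|_{\rY^{p,q}(0,a)}+\|\nabla U\|_{\rY^{\infty,p}(0,a)}\le C\|U\|_{\E_p(a)}$ for all $U\in\E_p(a)$;
\item[(b)] $\|\nabla\cK F\|_{\rY^{\infty,p}(J)}\le C|J|^{1/4}\|F\|_{\F_p(a)}$ if $F$ vanishes outside an interval $J\subset(0,a)$.
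\end{enumerate}
\end{lem}

\begin{proof}
Reflect $v$ evenly at $z=0$ and $z=1$. Reflect $S$ evenly at $z=0$ and oddly at $z=1$. Then $\heat$ is convolution with the heat kernel of $G\times\R/4\mathbb{Z}$, a product of three one-dimensional kernels. Young's inequality in $x$ and then in $z$ gives, for $j\in\{0,1\}$, $p\le m,n\le\infty$ and $0<t\le2\tau$,
\[
\|\nabla^j\heat f\|_{m,n}\le Ct^{-\frac j2-\frac12(\frac1p-\frac1m)-(\frac1p-\frac1n)}\|f\|_p .
\]
For $(m,n)=(p,q)$ and for $(m,n)=(\infty,p)$ the right-hand side is at most $Ct^{-3/4}\|f\|_p$. Hence
\[
\|(\cK F,\nabla\cK F)(t)\|_{p,q}+\|\nabla\cK F(t)\|_{\infty,p}\le C\int_0^t(t-t')^{-3/4}\|F(t')\|_p\dd t'.
\]
Convolution with $t^{-3/4}$ has norm at most $4|J|^{1/4}$ on $\rL^p(J)$, which gives (b). On bounded intervals it also maps $\rL^p$ into $\rL^q$. This follows from Young's inequality if $\frac1p-\frac1q<\frac14$, and from the Hardy--Littlewood--Sobolev inequality in the case of equality. Thus (a) holds if $U(0)=0$. In general we may assume $a=\tau$, and we apply this special case on $(-\tau,\tau)$ to the function $\min\{1,1+t/\tau\}\,U(|t|)$, which vanishes at $t=-\tau$.
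\end{proof}

H\"older's inequality and \eqref{eq:drift} show, for every interval $J$ and $\frac1r+\frac1q=\frac1p$, that
\begin{equation}\label{eq:holder}
\begin{aligned}
\|\Lambda U\|_{\rL^p(J\times\cO)}&\le C\|\nabla U\|_{\rY^{\infty,p}(J)},\\
\|B(v',U)\|_{\rL^p(J\times\cO)}&\le C\|u'\|_{\rY^{\infty,r}(J)}\|\nabla U\|_{\rY^{p,q}(J)}.
\end{aligned}
\end{equation}
These bounds lead to the central result of this section.

\begin{prop}[Maximal regularity with frozen drift]\label{prop:linear}
Let $2\le p<r<\infty$ with $p\ne3$ and $r\ge4$, and let $a\le\tau$. Suppose that $v'\in\rL^2(0,a;\rH^2(\cO;\R^2))$ and $\|u'\|_{\rY^{\infty,r}(0,a)}\le\kappa$. Then for all $U_0\in\rX_p$ and $f\in\F_p(a)$ the problem
\begin{equation}\label{eq:frozen}
\dt U-\Delta U=\Lambda U-B(v',U)+f,\qquad U(0)=U_0,
\end{equation}
has exactly one solution $U\in\E_p(a)$, and
\[
\|U\|_{\E_p(a)}\le C(p,r,\tau,\kappa)\bigl(\|U_0\|_{\rX_p}+\|f\|_{\F_p(a)}\bigr).
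\]
\end{prop}

\begin{proof}
The exponent $q$ given by $\frac1q=\frac1p-\frac1r$ is admissible in Lemma \ref{lem:heat}. By \eqref{eq:holder}, the operator $\mathcal L=\Lambda-B(v',\cdot)$ maps $\E_p(a)$ into $\F_p(a)$ with norm at most $C(1+\kappa)$. Write $U=\heat U_0+\cK F$ and $\cM=\mathcal L\cK$. Then \eqref{eq:frozen} becomes
\[
(I-\cM)F=f+\mathcal L\,\heat U_0 .
\]
If $F$ vanishes outside an interval $J$, then $\cM F$ vanishes to the left of $J$, and
\[
\|\cM F\|_{\rL^p(J\times\cO)}\le C\bigl(|J|^{1/4}+\|u'\|_{\rY^{\infty,r}(J)}\bigr)\|F\|_{\F_p(a)}.
\]
The factor in front of $\|F\|_{\F_p(a)}$ is at most $\frac12$ if $\int_J(1+\|u'\|_{\infty,r}^r)\dd t\le\delta$, for a suitable $\delta=\delta(p,r,\tau)>0$. Divide $(0,a)$ into at most $1+(\tau+\kappa^r)/\delta$ such intervals. With respect to this decomposition, $\cM$ is a lower triangular operator matrix whose diagonal entries have norm at most $\frac12$. Hence $I-\cM$ is invertible by forward substitution. The norm of the inverse is bounded in terms of $\|\cM\|$ and the number of intervals.
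\end{proof}

Local existence is needed only for $p=2$.

\begin{prop}[Local well-posedness]\label{prop:local}
Let $U_0\in\rX_2$. For each $a\le\tau$, equation \eqref{eq:U} has at most one solution in $\E_2(a)$. The supremum $a^*$ of those $a\le\tau$ for which a solution exists is positive. If $\sup_{a<a^*}\|U\|_{\E_2(a)}<\infty$, then $a^*=\tau$ and $U\in\E_2(\tau)$.
\end{prop}

\begin{proof}
Put $U_*=\heat U_0$. We look for a fixed point of $F\mapsto N(U_*+\cK F)$ in the closed ball of radius $\eta\le1$ in $\F_2(a)$. By Lemma \ref{lem:heat}, \eqref{eq:Z} and \eqref{eq:GN},
\[
\omega(a):=a^{1/4}+\|(U_*,\nabla U_*)\|_{\rY^{2,4}(0,a)}+\|\nablaH Z\|_{\rL^4((0,a)\times G)}\to0\quad\text{as }a\to0.
\]
Let $U_i=U_*+\cK F_i$, $i=1,2$, with $F_i$ in the ball. The embedding $\rH^1(G)\hookrightarrow\rL^8(G)$ gives
\[
\|R(\cdot,\rho_1+Z)-R(\cdot,\rho_2+Z)\|_2\le C\bigl(1+\|(\rho_1,\rho_2,Z)\|_{\rH^1}^3\bigr)\|\rho_1-\rho_2\|_{\rH^1}.
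\]
By the last assertion of Lemma \ref{lem:MR}, this difference is at most $Ca^{1/2}\|F_1-F_2\|_{\F_2(a)}$ in $\rL^2((0,a)\times G)$. The other terms of $N$ are linear or bilinear. We estimate them by \eqref{eq:drift}, \eqref{eq:holder} and Lemma \ref{lem:heat} with $p=2$, $q=r=4$. Altogether,
\[
\|N(U_1)-N(U_2)\|_{\F_2(a)}\le C(\omega(a)+\eta)\|F_1-F_2\|_{\F_2(a)},
\]
with $C$ independent of $a$ and $\eta$. The same estimates show that $N(U_*)\in\F_2(\tau)$. Choose $\eta$ and then $a$ so small that $C(\omega(a)+\eta)\le\frac12$ and $\|N(U_*)\|_{\F_2(a)}\le\eta/2$. The map is then a contraction of the ball into itself, so $a^*>0$.

For any solution, $\dt U-\Delta U$ lies in this ball once $a$ is small. Hence two solutions agree near $t=0$. They are continuous in $\rX_2$ and the argument can be restarted at any time, so they agree throughout. Finally, if the supremum in the statement is finite, then $U\in\E_2(a^*)$ by Lemma \ref{lem:MR}. If $a^*<\tau$, we could continue the solution from $U(a^*)\in\rX_2$, contrary to the definition of $a^*$.
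\end{proof}

\section{Global well-posedness: deterministic setting}\label{sec:global}

Let $U\in\E_2(a)$, $a\le\tau$, solve \eqref{eq:U} with $\divH\vbar_0=0$. Constants may depend on $\tau$ and on the data, but not on $a$.

We begin with two relations that hold in both models. Let $\varphi\colon\R\to\R$ be continuous and piecewise $\rC^1$, with $|\varphi'(\theta)|\le C(1+|\theta|^3)$, and let $\Phi'=\varphi$. Test the equation for $T$ with $\varphi(T)$ and the surface equation with $\varphi(\rho)$. The two flux terms cancel because $\gamma T=\rho$. The interior transport term vanishes because $\operatorname{div}u=0$ and $w=0$ on $\Gamma_u\cup\Gamma_b$. Thus
\begin{multline}\label{eq:test}
\ddt\Bigl(\int_\cO\Phi(T)+\int_G\Phi(\rho)\Bigr)+\int_\cO\varphi'(T)|\nabla T|^2+\int_G\varphi'(\rho)|\nablaH\rho|^2\\
=\int_G(g-b\cdot\nablaH\rho)\,\varphi(\rho).
\end{multline}
Test the momentum equation with $v$. The right-hand side is $-\int_\cO(\int_0^zT)\divH v$, so
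\begin{equation}\label{eq:energy}
\ddt\|v\|_2^2+\|\nabla v\|_2^2\le2\|T\|_2^2 .
\end{equation}
These computations, and those below, are valid in $\E_2(a)$. Indeed, $U(t)\in\rH^2\hookrightarrow\rL^\infty$ for almost every $t$, and all multipliers are square integrable in space and time since $\|U\|_8^8\le C\|U\|_{\rH^2}^2\|U\|_{\rH^1}^6$.

\begin{prop}[Bounds for the temperature]\label{prop:temp}
In the deterministic model, suppose that $|T_0|\le M$ and $|\gamma T_0|\le M$, where $M^4\ge\|Q\|_\infty\|\beta\|_\infty$. Then $|T|\le M$, $|\rho|\le M$ and $\|T\|_{\rL^2(0,a;\rH^1)}\le C$.
\end{prop}

\begin{proof}
Take $\varphi(\theta)=\operatorname{sgn}(\theta)(|\theta|-M)_+$ in \eqref{eq:test}, and put $y=\|\varphi(T)\|_2^2+\|\varphi(\rho)\|_2^2$. The choice of $M$ gives $R(x,\rho)\varphi(\rho)\le0$. Also $\varphi(\rho)\nablaH\rho=\varphi(\rho)\nablaH\varphi(\rho)$. Hence
\[
\tfrac12y'+\|\nablaH\varphi(\rho)\|_2^2\le\|\gamma v\|_\infty\|\nablaH\varphi(\rho)\|_2\|\varphi(\rho)\|_2 ,
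\]
and so $y'\le C\|v\|_{\rH^2}^2\,y$. Since $y(0)=0$ and $v\in\rL^2(0,a;\rH^2)$, Gronwall's lemma yields $y=0$. This proves the pointwise bounds.

Now \eqref{eq:energy} bounds $v$ in $\rL^2(0,a;\rH^1)$. For $\varphi(\theta)=\theta$, the right-hand side of \eqref{eq:test} is at most
\[
C+M\|\gamma v\|_2\|\nablaH\rho\|_2\le C(1+\|v\|_{\rH^1}^2)+\|\nablaH\rho\|_2^2 .
\]
Integration in time completes the proof.
\end{proof}

The next result is the Cao--Titi estimate.

\begin{prop}[Bounds for the velocity]\label{prop:vel}
In either model, if $\|v_0\|_{\rH^1}+\|T\|_{\rL^2(0,a;\rH^1)}\le\kappa$, then $\|u\|_{\rY^{\infty,4}(0,a)}\le C(\kappa,\tau)$.
\end{prop}

\begin{proof}
Put $f=\nablaH\int_0^zT$ and $D=\bigl\||v||\nabla v|\bigr\|_2$. By hypothesis and \eqref{eq:energy}, both $\sup_t\|v\|_2$ and $\int_0^a(\|f\|_2^2+\|v\|_{\rH^1}^2)\dd t$ are bounded.

\smallskip
\noindent\textbf{Step 1} (Bound for $D$).
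Integration by parts in $z$ gives $\overline{w\dz v}=\overline{v\divH v}$. Hence \eqref{eq:pressure} implies
\[
\|\nablaH\pi_s\|_2\le\|\overline{f-u\cdot\nabla v}\|_2\le\|f\|_2+CD .
\]
Test the momentum equation with $|v|^2v$. The transport term vanishes and $\pi_s$ does not depend on $z$, so
\[
\frac14\ddt\|v\|_4^4+D^2\le\|f\|_2\bigl\||v|^3\bigr\|_2+\|\nablaH\pi_s\|_2\bigl\||v|^3\bigr\|_{1,2}.
\]
Sobolev's inequality gives $\||v|^3\|_2\le\|v\|_3\||v|^2\|_6\le C\|v\|_4(\|v\|_4^2+D)$, and \eqref{eq:GN} gives $\||v|^3\|_{1,2}\le C\|v\|_4^2\|v\|_{\rH^1}$. By Young's inequality,
\[
\ddt\|v\|_4^4+D^2\le C\bigl(1+\|f\|_2^2+\|v\|_{\rH^1}^2\bigr)\bigl(1+\|v\|_4^4\bigr).
\]
Gronwall's lemma now bounds $\int_0^aD^2\dd t$.

\smallskip
\noindent\textbf{Step 2} (Bound for $\dz v$).
Test with $-\dz^2v$. The pressure drops out because $\overline{\dz^2v}=0$. Moreover,
\[
\int_\cO w\,\dz v\cdot\dz^2v=\frac12\int_\cO|\dz v|^2\divH v=-\int_\cO(v\cdot\nablaH\dz v)\cdot\dz v\le D\|\nabla\dz v\|_2 .
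\]
Since $\|v\cdot\nablaH v\|_2\le D$, we arrive at
\[
\ddt\|\dz v\|_2^2+\|\nabla\dz v\|_2^2\le(\|f\|_2+2D)^2 .
\]
Thus $\dz v$ is bounded in $\rL^\infty(0,a;\rL^2)\cap\rL^2(0,a;\rH^1)$. By \eqref{eq:GN}, so is $\int_0^a\|\dz v\|_{2,4}^4\dd t$.

\smallskip
\noindent\textbf{Step 3} (Bound for $\nabla v$).
Expansion in Fourier series shows that $\|\nabla v\|_{\rH^1}\le C\|\Delta v\|_2$. Together with \eqref{eq:GN} this gives
\[
\|w\dz v\|_2^2\le\|w\|_{\infty,4}^2\|\dz v\|_{2,4}^2\le C\|\nabla v\|_2\|\Delta v\|_2\|\dz v\|_{2,4}^2 .
\]
Test with $-\Delta v$, which again removes the pressure. We find
\begin{align*}
\ddt\|\nabla v\|_2^2+\|\Delta v\|_2^2&\le\|f-u\cdot\nabla v\|_2^2\\
&\le3\|f\|_2^2+3D^2+\tfrac12\|\Delta v\|_2^2+C\|\dz v\|_{2,4}^4\|\nabla v\|_2^2 .
\end{align*}
By Gronwall's lemma, $v$ is bounded in $\rL^\infty(0,a;\rH^1)\cap\rL^2(0,a;\rH^2)$. Finally, \eqref{eq:drift} and \eqref{eq:GN} give $\|u\|_{\infty,4}^4\le C\|v\|_{\rH^1}^2\|v\|_{\rH^2}^2$.
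\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\E_p(\tau)\subset\E_2(\tau)$, so uniqueness follows from Proposition \ref{prop:local}. Let $U$ be the solution on $[0,a^*)$ given there. The point of what follows is that $U$ solves the linear problem \eqref{eq:frozen} with $v'=v$ and $f=\cR(U)$.

\smallskip
\noindent\textbf{Step 1} ($U\in\E_2(\tau)$).
For almost every $t_0\in(0,a^*)$ we have $U(t_0)\in\rH^2\hookrightarrow\rL^\infty$. Taking such a $t_0$ as the initial time, we may assume in this step that $T_0$ and $\gamma T_0$ are bounded. Propositions \ref{prop:temp} and \ref{prop:vel} then bound $\cR(U)$ in $\rL^\infty$ and $u$ in $\rY^{\infty,4}(0,a)$, uniformly in $a<a^*$. Proposition \ref{prop:linear} with exponents $(2,4)$ bounds $\|U\|_{\E_2(a)}$ uniformly. Hence $a^*=\tau$ and $U\in\E_2(\tau)$.

\smallskip
\noindent\textbf{Step 2} ($U\in\E_p(\tau)$).
Since $\rho\in\rC([0,\tau];\rH^1(G))$ and $G$ is two-dimensional, $\cR(U)\in\F_s(\tau)$ for every $s<\infty$. Also $U_0\in\rX_s$ for $2\le s\le p$, $s\ne3$. For these $s$ we have the implication
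\begin{equation}\label{eq:boot}
u\in\rY^{\infty,r}(0,\tau)\ \text{ for some finite } r\ge4 \text{ with } r>s\quad\Longrightarrow\quad U\in\E_s(\tau).
\end{equation}
Indeed, Proposition \ref{prop:linear} with exponents $(s,r)$ provides a solution of \eqref{eq:frozen} in $\E_s(\tau)$. It coincides with $U$ by the uniqueness statement for the exponents $(2,4)$.

By Lemma \ref{lem:heat}(a) and \eqref{eq:drift}, $u\in\rY^{\infty,4}(0,\tau)$. If $p<3$, we apply \eqref{eq:boot} with $(s,r)=(p,4)$ and are done. If $p>3$, we first apply it with $r=4$ and $s=\frac{4p}{p+1}$, noting that $3<s<\min\{4,p\}$. Since $\frac1s-\frac1{4p}=\frac14$, Lemma \ref{lem:heat}(a) and \eqref{eq:drift} then give $u\in\rY^{\infty,4p}(0,\tau)$. A second application, with $(s,r)=(p,4p)$, yields $U\in\E_p(\tau)$.
\end{proof}

\begin{rem}
The model in \cite{DHZ} allows a fixed factor $\varepsilon>0$ in front of $\dt v$, which is normalized to $1$ in the theorems there. Such a factor replaces $\heat$ by $\mathrm{e}^{t\Delta/\varepsilon}$ in the first component and affects only the constants in our proofs.
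\end{rem}

\section{Global well-posedness: stochastic model}\label{sec:stoch}

We first check \eqref{eq:Z} for the process used in \cite{DHZ}. Let $-A$ be the self-adjoint operator in $\mathcal X=\rL^2(\cO)\times\rL^2(G)$ associated with the form $\|\nabla T\|_2^2+\|\nablaH\rho\|_2^2$ on
\[
\mathcal V=\{(T,\rho)\in\rH^1(\cO)\times\rH^1(G):\gamma T=\rho\}.
\]
Let $W$ be a cylindrical Wiener process on a separable Hilbert space $\mathcal U$, and let $\mathcal L_2$ denote the Hilbert--Schmidt operators. For progressively measurable $H\in\rL^2(\Omega\times(0,\tau);\mathcal L_2(\mathcal U,\mathcal X))$, the solution of $\mathrm{d}X=AX\dd t+H\dd W$, $X(0)=0$, lies almost surely in $\rC([0,\tau];\mathcal X)\cap\rL^2(0,\tau;\mathcal V)$; see \cite[Theorem 4.2.4]{LR}. In \cite{DHZ} one has $H=(0,H_\rho)$ with $H_\rho\in\rL^2(\Omega\times(0,\tau);\mathcal L_2(\mathcal U,\rH^1(G)))$, and $Z$ is the second component of $X$. Horizontal derivatives commute with $\mathrm{e}^{tA}$, so the same result applies to $\nablaH X$. This gives \eqref{eq:Z}.

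\begin{proof}[Proof of Theorem \ref{thm:stoch}]
By Propositions \ref{prop:linear} and \ref{prop:local}, it suffices to bound $u$ in $\rY^{\infty,4}(0,a)$ and $g$ in $\rL^2((0,a)\times G)$, uniformly in $a<a^*$.

Distinguishing the cases $|\rho|\ge2|Z|$ and $|\rho|<2|Z|$, we see that
\[
g\operatorname{sgn}\rho\le-\tfrac1{16}\rho^4+h,\qquad h:=C(1+Z^4)+|\vbar\cdot\nablaH Z| .
\]
Take $\varphi(\theta)=|\theta|^{m-1}\theta$ with $m\in\{1,4\}$ in \eqref{eq:test}. The term $\int_G(\vbar\cdot\nablaH\rho)\varphi(\rho)$ vanishes because $\divH\vbar=0$. Young's inequality then gives
\begin{multline}\label{eq:m}
\frac1{m+1}\ddt\bigl(\|T\|_{m+1}^{m+1}+\|\rho\|_{m+1}^{m+1}\bigr)+\int_\cO|T|^{m-1}|\nabla T|^2+\frac1{32}\|\rho\|_{m+4}^{m+4}\\
\le C\int_Gh^{1+m/4}.
\end{multline}

Let $m=1$. By \eqref{eq:Z}, $Z$ is bounded in $\rL^8(G)$ and $\|\vbar\cdot\nablaH Z\|_{5/4}\le\|\vbar\|_{10/3}\|\nablaH Z\|_2\le C\|v\|_{\rH^1}$. The right-hand side of \eqref{eq:m} is therefore at most $C+\frac12\|v\|_{\rH^1}^2$. Adding \eqref{eq:energy} and applying Gronwall's lemma, we bound $T$ in $\rL^2(0,a;\rH^1)$. Proposition \ref{prop:vel} then bounds $u$ in $\rY^{\infty,4}(0,a)$.

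Since $\nablaH Z\in\rL^4((0,\tau)\times G)$, it follows from \eqref{eq:drift} that $h$ is bounded in $\rL^2((0,a)\times G)$. Now \eqref{eq:m} with $m=4$ and the embedding $\rH^1\hookrightarrow\rL^5$ for the data bound $\rho$ in $\rL^8((0,a)\times G)$. As $|g|\le C(\rho^4+h)$, the proof is complete.
\end{proof}

\end{document}
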